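\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\KALF}{K_{\mathrm{ALF}}^a}
\DeclareMathOperator\Sp{Sp}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Rm{Rm}
\DeclareMathOperator\Ric{Ric}

\begin{document}

\title{A short construction of higher-dimensional ALF Calabi-Yau metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Min proved that the Taub-NUT deformation of a hyperk\"ahler cone of dimension $4n$ along a locally free circle action is ALF, and that it is the model at infinity of Calabi-Yau metrics on crepant resolutions.

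In this paper, we give a short proof of both statements. The asymptotic cone is read off from a tubular neighbourhood in the link. The Monge-Amp\`ere equation is solved by the maximum principle, with explicit barriers. The argument also removes the loss of $\varepsilon$ in the rate of convergence.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
The Taub-NUT metric on $\mathbb{C}^2$ is the simplest ALF gravitational instanton: its curvature decays, its volume growth is cubic, and its asymptotic cone is $\R^3$. It comes from the flat metric by a hyperk\"ahler quotient \cite{HKLR, GRG}, and LeBrun \cite{LeBrun} observed that this operation does not change the complex symplectic structure.

Min \cite{Min} applied the same operation to an arbitrary hyperk\"ahler cone with a locally free circle symmetry and showed that the result is ALF. He then used it to construct Calabi-Yau metrics on crepant resolutions, in analogy with the asymptotically conical metrics of van Coevering \cite{VanCoevering} and Conlon and Hein \cite{CH}. His analysis of the model uses Morse-Bott theory on the twistor space, a description of the hyperk\"ahler quotients as partial resolutions of a cone, an expansion of their metrics, and a system of twist coordinates. The Calabi-Yau metrics are then obtained from Hein's refinement \cite{Hein} of the theorem of Tian and Yau \cite{TY}, which rests on weighted Sobolev inequalities and Moser iteration.

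Since then, Min \cite{Min2} has applied the same existence theory to another model. Rochon \cite{Rochon} has recovered and refined the description of the model when the cone is $\mathbb{H}^n$, as part of a study of toric hyperk\"ahler metrics by means of manifolds with corners. The purpose of this article is to show that the main theorem of \cite{Min} needs none of these tools.

\subsection{Statement of results}
Let $S$ be a compact connected 3-Sasakian manifold of dimension $4n-1$, $n\geq1$, with a locally free $\mathbb{S}^1$-symmetry. Let $(M,g_0,I_i,\omega_i)$ be the cone over $S$, and let $\bar M=M\cup\{o\}$ be its completion. Denote by $M_0$ the hyperk\"ahler quotient of $\bar M$ at the level $0$. For $a>0$, the Taub-NUT deformation $(g_a,I_i^a,\omega_i^a)$ and its $I_1$-potential $\KALF$ are recalled in Section \ref{section model}. We write $\rho_a$ for the $g_a$-distance to $o$.

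\begin{theorem}\label{theorem 1}
The hyperk\"ahler metric $g_a$ is ALF. That is, $|\Rm_{g_a}|\leq C/\rho_a$ on $\{\rho_a\geq1\}$, the volume of $\{\rho_a\leq R\}$ is comparable to $R^{4n-1}$ for $R\geq1$, and the asymptotic cone of $g_a$ is $M_0\times\R^3$, a metric cone of dimension $4n-1$.
\end{theorem}

\begin{theorem}\label{theorem 2}
Let $n\geq2$. Let $\Gamma$ be a finite group acting on $S$, whose extension to $M$ preserves $I_1$ and $\KALF$, and let $\pi:Y\to\bar M/\Gamma$ be an $I_1$-holomorphic crepant resolution. For every $c>0$, every compactly supported K\"ahler class of $Y$ contains a complete Calabi-Yau metric $\omega$ such that, outside a compact set,
\begin{align}\label{decay}
|\nabla^k(\omega-c\pi^*\ddb\KALF)|_\omega\leq C_k(1+\rho_\omega)^{-4n+3}\qquad(k\geq0).
\end{align}
Here $\rho_\omega$ is the distance from a point of $Y$. The metric $\omega$ is ALF, with asymptotic cone $(M_0\times\R^3)/\Gamma$.
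\end{theorem}

Together, these contain the main theorem of \cite{Min} (Theorems 1.1 and 1.2 there, restated as Theorem 6.1), where the exponent in \eqref{decay} is $-4n+3+\varepsilon$.

\begin{remark}\label{remark conventions}
We spell out the conventions that are implicit in \cite{Min}. The estimates are meant away from the vertex and from the exceptional set, where the model is in general singular. The space $\bar M/\Gamma$ is an isolated singularity: $\Gamma$ acts freely on $S$ and $\pi$ is an isomorphism over $M/\Gamma$, so that the model in \eqref{decay} is a smooth metric near infinity. Crepant means that $(\omega_2+i\omega_3)^n$ descends to $M/\Gamma$ and extends to a nowhere vanishing holomorphic form $\Omega_Y$ on $Y$.
\end{remark}

The proofs rest on two observations. Let $\rho$ be the radius of the cone and $x:M\to\R^3$ the moment map.

First, modulo circles of bounded length, $g_a$ is the metric $g_0+a^2|dx|^2$. On a ball of radius $R$ we have $|x|\leq R/a$, whereas $x$ is homogeneous of degree $2$. So the part of the ball where $\rho\geq R^{2/3}$ lies in a thin conical neighbourhood of $x^{-1}(0)$, and there the metric is almost a product. The rest of the ball collapses onto $\R^3$. This gives the asymptotic cone.

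Second, the function $r=(\rho^2+a^2|x|^2)^{1/2}$ satisfies
\begin{align*}
|\nabla r|\leq1,\qquad\Delta r^2\geq2(4n-1),\qquad|\nabla^2r^2|\leq C
\end{align*}
on all of $(M,g_a)$, just like the radius of $\R^{4n-1}$. Hence the usual radial superharmonic functions of $\R^{4n-1}$ provide barriers for the Monge-Amp\`ere equation. They give the $C^0$-estimate and the decay of the potential at the same time.

No result of \cite{Min} is assumed. Besides basic hyperk\"ahler geometry and local estimates, we quote classical vanishing theorems (Lemma \ref{lemma ddbar}) and the theorem of Cheng and Yau on the equation $(\omega+\ddb u)^m=e^{u+f}\omega^m$ (Proposition \ref{proposition CY}). The latter is also the first step of \cite{TY, Hein}.

\subsection{Organization of the article}
In Section \ref{section model} we establish the local properties of the Taub-NUT deformation, including the three inequalities for $r$. In Section \ref{section infinity} we find its volume growth and asymptotic cone, which proves Theorem \ref{theorem 1}. In Section \ref{section resolution} we construct the barriers and prove Theorem \ref{theorem 2}. The letter $C$ denotes a positive constant which may change from line to line.

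\section{The Taub-NUT deformation of a hyperk\"ahler cone}\label{section model}

Our conventions are $\omega_i=g_0(I_i\cdot,\cdot)$ and $d^cf=-df\circ I$. Thus $\ddb=\frac12dd^c$, and the Riemannian Laplacian of a K\"ahler metric $\omega$ is $\Delta=2\tr_\omega\ddb$.

\subsection{The deformed metric}
Let $T$ be the generator of the circle action, and let $\theta=g_0(T,\cdot)$. The norm $|T|$ is always taken with respect to $g_0$. Since $T$ commutes with the dilations and has no zero, $|T|$ is comparable to $\rho$. The moment map $x=(x_1,x_2,x_3)$ is given by
\begin{align}\label{moment map}
x_i=\tfrac12g_0(T,I_i\rho\partial_\rho),\qquad\nabla^{g_0}x_i=-I_iT.
\end{align}
It is a submersion, homogeneous of degree $2$, so $|x|\leq C\rho^2$. The Reeb fields $I_i\rho\partial_\rho$ generate an isometric action of $\Sp(1)$ which fixes $T$ and rotates these three fields \cite[Chapter 13]{BG}. Hence $x$ is equivariant under $\R_+\times\Sp(1)$, and this group acts transitively on $\R^3\setminus\{0\}$.

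The Taub-NUT deformation is the hyperk\"ahler quotient \cite{HKLR} of $M\times\mathbb{H}$ by the flow of $Z=aT+\partial_{q_0}$. The zero level of the moment map of $Z$ is
\begin{align*}
N=\{(m,q)\mid\operatorname{Im}q=ax(m)\}\cong M\times\R,
\end{align*}
with induced metric $h+dq_0^2$, where
\begin{align*}
h=g_0+a^2\sum_{i=1}^3dx_i^2.
\end{align*}
We identify the quotient with the slice $\{q_0=0\}=M$. Put $W=|Z|^2=1+a^2|T|^2$. Projecting orthogonally to $Z$, and restricting the K\"ahler forms to the slice, we get
\begin{align}\label{deformation}
g_a=h-\frac{a^2}{W}\theta^2,\qquad\omega_i^a=\omega_i+a^2dx_j\wedge dx_k
\end{align}
for $(i,j,k)$ cyclic. In words, $g_a$ is obtained by multiplying $g_0$ by $W^{-1}$ along $T$, by $W$ along $I_1T,I_2T,I_3T$, and by $1$ on the orthogonal complement of these four vectors. The following facts are immediate.
\begin{itemize}
\item[(F1)] $d\mathrm{vol}_{g_a}=W\,d\mathrm{vol}_{g_0}$.
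\item[(F2)] The metrics $g_a\leq h$ induce the same distance on $\bar M/\mathbb{S}^1$, and the orbits have $g_a$-length at most $2\pi/a$.
\item[(F3)] The invariant map $(\rho,ax):(M,g_a)\to\R^4$ is $1$-Lipschitz.
\end{itemize}
Define
\begin{align*}
r=(\rho^2+a^2|x|^2)^{1/2}.
\end{align*}
The ray from $o$ to a point has $h$-length at most $\rho+a|x|$. Together with (F3), this gives
\begin{align}\label{distance}
r\leq\rho_a\leq d_h(o,\cdot)\leq\sqrt2\,r.
\end{align}

\subsection{The complex structure and the K\"ahler potential}
The map $\Phi$ and the potential $K$ below are due to Min \cite{Min}, and to LeBrun \cite{LeBrun} when $n=1$. Write $x_c=x_2+ix_3$, $\omega_c=\omega_2+i\omega_3$ and $\omega_c^a=\omega_2^a+i\omega_3^a$. Let $\phi_\tau$ be the flow of $X=\nabla^{g_0}x_1$, which is complete because $|X|\leq C\rho$. Set
\begin{align*}
\Phi(m)=\phi_{a^2x_1(m)}(m),\qquad K=\tfrac12(r^2+a^2x_1^2)=\tfrac12\rho^2+a^2x_1^2+\tfrac12a^2|x_c|^2.
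\end{align*}

\begin{proposition}\label{proposition Phi}
The map $\Phi:(M,I_1^a)\to(M,I_1)$ is a biholomorphism, and $\Phi^*\omega_c=\omega_c^a$. The function $K$ is an $I_1^a$-potential of $\omega_1^a$.
\end{proposition}
\begin{proof}
On the flow line of $m$, the map $\Phi$ reads $\tau\mapsto\tau+a^2x_1(\phi_\tau m)$, with derivative at least $1$. So $\Phi$ is bijective. We have $\iota_X\omega_c=-i\iota_T\omega_c=i\,dx_c$, so the flow preserves $\omega_c$ and $x_c$. Therefore
\begin{align*}
\Phi^*\omega_c=\omega_c+d(a^2x_1)\wedge i\,dx_c=\omega_c^a.
\end{align*}
A complex symplectic form is nondegenerate and determines the complex structure, so $\Phi$ is a biholomorphism.

By \eqref{deformation}, $I_1^aT=W^{-1}I_1T$, and $I_1^a=I_1$ on the orthogonal complement of $T$ and $I_1T$. So for a $T$-invariant function $f$,
\begin{align*}
d^c_{I_1^a}f=d^c_{I_1}f+\frac{a^2}{W}\,df(I_1T)\,\theta.
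\end{align*}
Using \eqref{moment map}, we find that $d^c_{I_1^a}$ sends the functions $\frac12\rho^2$, $x_1$, $x_2$, $x_3$ to
\begin{align}\label{dc}
\iota_{\rho\partial_\rho}\omega_1-\frac{2a^2x_1}{W}\theta,\qquad\frac{\theta}{W},\qquad dx_3,\qquad-dx_2.
\end{align}
Thus $d^c_{I_1^a}K=\iota_{\rho\partial_\rho}\omega_1+a^2(x_2dx_3-x_3dx_2)$, and the differential of this form is $2\omega_1^a$.
\end{proof}

By definition, $\KALF=K\circ\Phi^{-1}$. Along the flow, the first two derivatives of $\rho^2$ are $4x_1$ and $4|T|^2$. By convexity, and since $|x_1|\leq C\rho^2$,
\begin{align}\label{rho Phi}
\rho^2+4a^2x_1^2\leq\rho^2\circ\Phi\leq e^{C\rho^2}\rho^2.
\end{align}
In particular, $\Phi$ extends to a homeomorphism of $\bar M$.

\subsection{The curvature and the function $r$}
The curvature bound below uses Bielawski's method \cite{Bielawski} for hyperk\"ahler quotients.

\begin{proposition}\label{proposition local}
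On $(M,g_a,I_1^a)$ we have:
\begin{itemize}
\item[(i)] $|\Rm|\leq C\rho^{-2}$;
\item[(ii)] $|\nabla r|\leq1$, $\Delta r^2\geq2(4n-1)$ and $|\nabla^2r^2|\leq C$;
\item[(iii)] $0<\ddb\sqrt K\leq\omega_1^a/(2\sqrt K)$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) The normal bundle of $N$ has the orthogonal frame $I_1Z,I_2Z,I_3Z$, and the fibres of the Riemannian submersion $N\to(M,g_a)$ are tangent to $Z$. The $I_i$ are parallel, and $\nabla Z=a\nabla^{g_0}T$ is bounded by homogeneity. So the second fundamental form of $N$ and the O'Neill tensor of the submersion are both bounded by $C|\nabla Z|/|Z|\leq C/\rho$. The curvature of $M\times\mathbb{H}$ is $O(\rho^{-2})$, and the formulas of Gauss and O'Neill give (i).

(ii) The first inequality follows from (F3). By \eqref{dc}, $x_2+ix_3$ is $I_1^a$-holomorphic, so by cyclic symmetry every $x_i$ is harmonic. Since $r^2=2K-a^2x_1^2$ and $\Delta K=4n$, we get from (F3)
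\begin{align*}
\Delta r^2=8n-2|\nabla(ax_1)|^2\geq8n-2.
\end{align*}
The lift of $r^2$ to $N$ is the restriction of the function $\rho^2+|\operatorname{Im}q|^2$, whose Hessian on $M\times\mathbb{H}$ is bounded. The derivative of this function along $I_iZ=aI_iT+\partial_{q_i}$ is $-4ax_i+2q_i$, which is $-2ax_i$ on $N$. So the normal part of its gradient has length $2a|x|/|Z|\leq C\rho$. As the second fundamental form is $O(1/\rho)$, the Hessian on $N$ is bounded. Its restriction to horizontal vectors is $\nabla^2r^2$.

(iii) The function $K$ is a quadratic form in $(\rho,ax)$. By (F3),
\begin{align*}
|\nabla K|^2\leq\rho^2+4a^2x_1^2+a^2|x_c|^2<4K.
\end{align*}
Hence $0\leq i\partial K\wedge\bar\partial K\leq\frac12|\nabla K|^2\omega_1^a<2K\omega_1^a$. Now use
\begin{equation*}
2\sqrt K\,\ddb\sqrt K=\omega_1^a-\frac{i\partial K\wedge\bar\partial K}{2K}.\qedhere
\end{equation*}
\end{proof}

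\section{The geometry of $g_a$ at infinity}\label{section infinity}

\subsection{The zero set of the moment map}
Let $S_0=S\cap x^{-1}(0)$. Along $S_0$ the gradients $-I_iT$ are tangent to $S$. So $0$ is a regular value of $x|_S$, and $S_0$ is a compact submanifold of codimension $3$. Let $C_0=x^{-1}(0)\cup\{o\}$ be the cone over $S_0$, with its length metric. Then $M_0=C_0/\mathbb{S}^1$.

\begin{lemma}\label{lemma nonempty}
The set $S_0$ is empty if and only if $n=1$. Consequently $\dim M_0=4n-4$ for every $n\geq1$.
\end{lemma}
\begin{proof}
If $n=1$, then $S_0$ is finite and invariant under a locally free circle action, so it is empty. Conversely, suppose that $S_0$ is empty. The $x_i$ are real parts of holomorphic functions, so they are $g_0$-harmonic. Their gradients are orthogonal and of equal length, so $1/|x|$ is $g_0$-harmonic too. Write $1/|x|=\rho^{-2}\varphi$, where $\varphi>0$ is a function on $S$. Then $\Delta_S\varphi=8(n-1)\varphi$, and integration over $S$ gives $n=1$.
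\end{proof}

Let $P$ be the nearest point projection of $S$ onto $S_0$, defined near $S_0$, and extend it so that it commutes with the dilations. By the inverse function theorem on $S$, for small $\kappa>0$ the map $F=(P,ax)$ is a diffeomorphism
\begin{align*}
F:U=\{|x|\leq\kappa\rho^2\}\longrightarrow\{(p,y)\in x^{-1}(0)\times\R^3\mid|y|\leq a\kappa\rho(p)^2\}.
\end{align*}
If $n=1$, both sets are empty. For a tangent vector $v$ at a point of $U$, we have
\begin{align}\label{tube}
\bigl||v|_{g_0}-|dP(v)|_{g_0}\bigr|\leq C\frac{|x|}{\rho^2}|v|_{g_0}+\frac C\rho|dx(v)|.
\end{align}
Indeed, by homogeneity we may assume $\rho=1$ and $|v|_{g_0}=1$. At a point of $S_0$, the map $dP$ is the orthogonal projection onto $\ker dx$, so the left side is at most $C|dx(v)|$. Any other point is at distance $O(|x|)$ from $S_0$, and moving there changes $|dP(v)|$ and $|dx(v)|$ by $O(|x|)$. We shrink $\kappa$ so that $C\kappa\leq\frac12$ in \eqref{tube}.

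\subsection{The volume growth}
\begin{proposition}\label{proposition volume}
The $g_a$-volume of $\{\rho_a\leq R\}$ is comparable to $R^{4n-1}$ for $R\geq1$.
\end{proposition}
\begin{proof}
By \eqref{distance}, it suffices to treat the sets $\{\rho\leq R,\ |x|\leq R\}$ for large $R$. Let $\nu(t)$ be the volume of $S\cap\{|x|\leq t\}$ in $S$. By (F1), the volume in question is comparable to
\begin{align*}
\int_0^R(1+\rho^2)\rho^{4n-1}\nu(R/\rho^2)\,d\rho.
\end{align*}
If $n\geq2$, then $\nu(t)$ is comparable to $\min(1,t^3)$ by Lemma \ref{lemma nonempty}. The integral is then comparable to $R^{2n+1}+R^3\int_{\sqrt R}^R\rho^{4n-5}d\rho$, hence to $R^{4n-1}$. If $n=1$, then $\nu(t)$ vanishes for small $t$, and only the term $R^{2n+1}=R^3$ remains.
\end{proof}

\subsection{The asymptotic cone}
The next lemma is all that we need to know about the region where $\rho$ is small.

\begin{lemma}\label{lemma paths}
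For all $m,m'\in\bar M$ we have
\begin{align*}
d_h(m,m')\leq a|x(m)-x(m')|+C(\rho(m)+\rho(m')).
\end{align*}
\end{lemma}
\begin{proof}
Suppose first that $x(m)=x(m')=y\neq0$. We claim that $m$ and $m'$ are joined inside $x^{-1}(y)$, where $h=g_0$, by a path of length at most $C(\rho(m)+\rho(m'))$. By equivariance under $\R_+\times\Sp(1)$, it suffices to prove this for one unit vector $y$. Equivariance also shows that $x:M\setminus x^{-1}(0)\to\R^3\setminus\{0\}$ is a fibre bundle. Its total space is connected, since $x^{-1}(0)$ has codimension $3$, and its base is simply connected. So $x^{-1}(y)$ is connected (a similar argument appears in \cite[Section 4]{Min}). The part of $x^{-1}(y)$ where $\kappa\rho^2\leq1$ is compact, so it has finite diameter in $x^{-1}(y)$. Any other point is of the form $F^{-1}(p,ay)$. It is joined to this part by the path $t\mapsto F^{-1}(tp,ay)$, whose length is at most $2\rho(p)$ by \eqref{tube}. Since $\rho$ has a positive lower bound on $x^{-1}(y)$, the claim follows.

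In general, we may assume by density that the segment from $x(m)$ to $x(m')$ avoids $0$. Lift it to a path starting at $m$ and tangent to the span of the $I_iT$. On this span, $dx$ multiplies $g_0$-lengths by $|T|\geq|x|^{1/2}/C$. So the $g_0$-length of the lift is at most
\begin{align*}
C\int_{[x(m),x(m')]}|y|^{-1/2}|dy|\leq C|x(m)-x(m')|^{1/2}\leq C(\rho(m)+\rho(m')).
\end{align*}
In particular, the lift stays in a compact subset of $M$ and exists over the whole segment. Its $h$-length exceeds its $g_0$-length by at most $a|x(m)-x(m')|$. Its endpoint lies in the fibre of $m'$ and has radius at most $C(\rho(m)+\rho(m'))$, so the first case finishes the proof.
\end{proof}

\begin{proposition}\label{proposition cone}
The asymptotic cone of $(\bar M,g_a)$ is $M_0\times\R^3$.
\end{proposition}
\begin{proof}
We compare $(\bar M,h)$ with the product $C_0\times\R^3$. Both spaces carry a function $\rho$, a $1$-Lipschitz map $y$ to $\R^3$ (on $\bar M$ we put $y=ax$), and the $1$-Lipschitz function $r=(\rho^2+|y|^2)^{1/2}$. The map $F$ preserves all three. Let $R$ be large and put $L=R^{2/3}$.
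\begin{itemize}
\item[(a)] Where $r\leq4R$ and $\rho\geq L$, we have $|y|/\rho^2+1/\rho=O(R^{-1/3})$. So $F$ identifies the subsets of the two spaces defined by these inequalities. By \eqref{tube}, it changes lengths there by a factor $1+O(R^{-1/3})$.
\item[(b)] In either space, the distance between two points with $\rho\leq L$ is $|y-y'|+O(L)$. This is clear for the product, and for $\bar M$ it is Lemma \ref{lemma paths}.
\end{itemize}
Define $F_R$ on $\{r\leq R\}\subset\bar M$ by $F_R=F$ where $\rho\geq L$, and $F_R=(o,ax)$ where $\rho<L$. We claim that
\begin{align}\label{almost isometry}
d(F_R(m),F_R(m'))=d_h(m,m')+O(L).
\end{align}
Take a shortest path between the two points in either space. By \eqref{distance} its length is less than $3R$, so it stays in $\{r\leq4R\}$. If it avoids $\{\rho\leq L\}$, transfer it to the other space by (a). Otherwise, cut it at its first and last points in $\{\rho\leq L\}$, transfer the two outer arcs by (a), and replace the middle arc using (b). The length increases by at most $O(L)$. This proves both inequalities in \eqref{almost isometry}.

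The image of $F_R$ contains every point with $r\leq R$ and $\rho\geq L$. It also contains $(o,y)$ for $|y|\leq R-L$, because by equivariance $ax$ takes the value $y$ at a point with $\rho\leq C|y|^{1/2}<L$. So the image is $O(L)$-dense in the ball $\{r\leq R\}$ of $C_0\times\R^3$.

The map $F_R$ is $\mathbb{S}^1$-equivariant, so both properties pass to the quotients by $\mathbb{S}^1$. By (F2), $F_R$ induces an $O(R^{2/3})$-Gromov-Hausdorff approximation from $(\{r\leq R\},d_{g_a})$ to the ball of radius $R$ in $M_0\times\R^3$. In view of \eqref{distance}, the proposition follows by rescaling.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem 1}]
By \eqref{distance}, $\rho_a\leq C(\rho+\rho^2)$. So $\rho_a\leq C\rho^2$ on $\{\rho_a\geq1\}$, and the curvature bound follows from Proposition \ref{proposition local}(i). The other assertions are Proposition \ref{proposition volume}, Proposition \ref{proposition cone} and Lemma \ref{lemma nonempty}.
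\end{proof}

\section{Calabi-Yau metrics on crepant resolutions}\label{section resolution}

We now adopt the assumptions of Theorem \ref{theorem 2}. After dividing the K\"ahler class by $c$, we may assume $c=1$. Let $\omega_Y$ be a K\"ahler form in this class, and let $E=\pi^{-1}(o)$.

\subsection{The background metric}
We first check that the objects of Section \ref{section model} descend to $M/\Gamma$.

\begin{lemma}\label{lemma Gamma}
Each $\gamma\in\Gamma$ is an isometry of $g_0$, and satisfies $\gamma^*x_1=\pm x_1$ and $\gamma^*x_c=e^{i\alpha}x_c$ for a real constant $\alpha$. Consequently $\gamma$ sends $T$ to $\pm T$, commutes with $\Phi$, and preserves $h$, $g_a$, $r$ and $K$.
\end{lemma}
\begin{proof}
The map $\gamma$ commutes with the dilations and preserves $\rho$ and $I_1$, hence also $g_0$. Write $\KALF=k+\frac12a^2|x_c|^2$, so that $k\circ\Phi=\frac12\rho^2+a^2x_1^2$. By \eqref{rho Phi}, $0\leq k\leq\frac12\rho^2$. So $\lambda^{-4}\KALF(\lambda m)$ tends to $\frac12a^2|x_c(m)|^2$ as $\lambda\to\infty$, and $\gamma$ preserves $|x_c|$ and $k$. Near $o$, Taylor's formula along the flow gives $\rho^2\circ\Phi=\rho^2+4a^2x_1^2+O(\rho^6)$ and $x_1\circ\Phi=x_1+O(\rho^4)$. Hence $k=\frac12\rho^2-a^2x_1^2+O(\rho^6)$, and $\gamma$ preserves $x_1^2$. Since $M$ is connected, $x_1$ is real analytic and $x_c$ is holomorphic, the first assertion follows. The second follows from $T=I_1\nabla^{g_0}x_1$ and the definitions.
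\end{proof}

We identify $Y\setminus E$ with $(M/\Gamma,I_1^a)$ by $\Phi^{-1}\circ\pi$. Then $r$ and $s=\sqrt K$ become proper continuous functions on $Y$ which vanish exactly on $E$, and $s\leq r$. On $Y\setminus E$ the model metric is
\begin{align*}
\omega_\infty=\ddb s^2=\pi^*\ddb\KALF.
\end{align*}
Since $\Phi^*\omega_c=\omega_c^a$, the form $\omega_\infty^{2n}$ is a constant multiple of $\Omega_Y\wedge\bar\Omega_Y$. So it extends to a smooth positive volume form $dV$ on $Y$.

The next lemma is the usual $\partial\bar\partial$-lemma in this setting, see \cite{VanCoevering} and \cite[Appendix A]{CH}.

\begin{lemma}\label{lemma ddbar}
There is a smooth real function $v$ on $Y\setminus E$ with $\omega_Y=\ddb v$.
\end{lemma}
\begin{proof}
The cone $V=\bar M/\Gamma$ is a normal affine variety \cite[Theorem 1.8]{CH}. The canonical bundle of $Y$ is trivial, so $R^q\pi_*\mathcal{O}_Y=0$ for $q>0$ by the Grauert-Riemenschneider theorem \cite{GR}. Thus $o$ is a rational singularity, hence Cohen-Macaulay \cite[Theorem 5.10]{KM}, of depth $2n\geq3$. Removing a point of depth at least $3$ does not change $H^1(\cdot,\mathcal{O})$ \cite{Scheja}. So $H^1(Y\setminus E,\mathcal{O})=H^1(V,\mathcal{O})=0$.

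The form $\omega_Y$ is exact near infinity, hence on all of $Y\setminus E\cong\R_+\times S/\Gamma$. The $(0,1)$-part of a real primitive is $\bar\partial$-closed, so it equals $\bar\partial\varphi$ for some function $\varphi$. Take $v=2\operatorname{Im}\varphi$.
\end{proof}

Let $\zeta$ be a smooth function equal to $0$ on $\{s\leq1\}$ and to $1$ on $\{s\geq2\}$. The form $\sigma=\omega_Y-\ddb(\zeta v)$ is positive on $\{s\leq1\}$ and vanishes on $\{s\geq2\}$. By Proposition \ref{proposition local}(iii), there is $A>0$ such that
\begin{align}\label{A}
\sigma+A\,\ddb s>0\quad\text{on }Y\setminus E.
\end{align}
Choose a smooth convex function $H$ on $[0,\infty)$ which is constant near $0$, has $H'(1)=A$, and equals $s^2$ for large $s$. Then
\begin{align*}
\hat\omega=\sigma+\ddb H(s)\geq\sigma+H'(s)\,\ddb s
\end{align*}
is a K\"ahler form on $Y$ in the class of $\omega_Y$. It equals $\omega_\infty$ outside a compact set. So it is complete, and $f=\log(dV/\hat\omega^{2n})$ has compact support.

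\subsection{The perturbed equation}
We quote the following result. The first part is \cite[Theorem 9]{WY}, see also \cite{TY}. The second part is due to Cheng and Yau \cite{CY}; it reduces to the case $\delta=1$ by scaling.

\begin{proposition}\label{proposition CY}
Let $(Y,\hat\omega)$ be a complete K\"ahler manifold of complex dimension $m$, whose curvature is bounded together with all its covariant derivatives.
\begin{itemize}
\item[(i)] Each point of $Y$ is the image of the centre of a fixed ball of $\mathbb{C}^m$ under a local biholomorphism, such that the pullbacks of $\hat\omega$ are uniformly equivalent to the Euclidean metric and uniformly bounded in every $C^k$. We call these maps charts.
\item[(ii)] For $f\in C_c^\infty(Y)$ and $\delta>0$, there is a smooth function $u$, bounded with all its derivatives, such that $\hat\omega+\ddb u$ is a K\"ahler form uniformly equivalent to $\hat\omega$ and $(\hat\omega+\ddb u)^m=e^{f+\delta u}\hat\omega^m$. The bounds depend on $\delta$.
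\end{itemize}
\end{proposition}

Outside a compact set, our metric $\hat\omega$ is Ricci-flat with bounded curvature. So all derivatives of its curvature are bounded, by Shi's local estimates \cite{Shi} for the static Ricci flow. For $0<\delta\leq1$ we therefore obtain bounded functions $u_\delta$ with
\begin{align}\label{MA}
\omega_\delta=\hat\omega+\ddb u_\delta>0,\qquad\omega_\delta^{2n}=e^{\delta u_\delta}dV.
\end{align}
Following Tian and Yau \cite{TY}, we shall let $\delta\to0$. From now on, constants are independent of $\delta$ unless they are written $C_\delta$.

All the global estimates come from one form of the maximum principle. It keeps the maximum point away from infinity and also, by a well-known device of Tsuji \cite{Tsuji}, away from $E$.

\begin{lemma}\label{lemma maximum}
Let $Q$ be a bounded continuous function on $Y$. There are points $z_\eta\in Y\setminus E$, for $\eta>0$, such that $Q(z_\eta)\to\sup Q$ as $\eta\to0$, with the following property. If $Q'$ is smooth near $z_\eta$, and $Q'\leq Q$ with equality at $z_\eta$, then $\ddb Q'\leq C\eta\,\hat\omega$ at $z_\eta$.
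\end{lemma}
\begin{proof}
Choose a smooth function $\ell\geq0$ on $Y\setminus E$ which equals $-\log(\rho\circ\pi)$ near $E$ and $s$ near infinity. The logarithm of the radius of a K\"ahler cone is plurisubharmonic. Together with Proposition \ref{proposition local}(iii), this gives $\ddb\ell\leq C\hat\omega$. Since $\ell$ is proper, $Q-\eta\ell$ attains its maximum at some $z_\eta\in Y\setminus E$. This point is also a local maximum of $Q'-\eta\ell$, which gives the inequality. Finally, $Q(z_\eta)\geq Q(z)-\eta\ell(z)$ for every $z$ in the dense set $Y\setminus E$.
\end{proof}

\subsection{The barriers}
Put $\beta=4n-3$. For $R>0$ define
\begin{align*}
G_R=(1+r^2/R^2)^{-\beta/2}.
\end{align*}
On $\R^{4n-1}$ this would be the Aubin-Talenti function.

\begin{lemma}\label{lemma barrier}
On $Y\setminus E$, the function $G_R$ is strictly superharmonic for $\omega_\infty$. There is $\varepsilon>0$, independent of $R$, such that
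\begin{align*}
\omega_\infty-\varepsilon R^2\ddb G_R>0,\qquad(\omega_\infty-\varepsilon R^2\ddb G_R)^{2n}\geq dV.
\end{align*}
\end{lemma}
\begin{proof}
Let $t=1+r^2/R^2$. By Proposition \ref{proposition local}(ii), we have $R^2|\nabla t|^2\leq4(t-1)$, $R^2\Delta t\geq2(\beta+2)$ and $R^2|\nabla^2t|\leq C$. Hence $R^2|\nabla^2G_R|\leq Ct^{-\beta/2-1}$, and
\begin{align*}
R^2\Delta G_R\leq-\beta(\beta+2)\bigl(t^{-\beta/2-1}-(t-1)t^{-\beta/2-2}\bigr)=-\beta(\beta+2)t^{-\beta/2-2}.
\end{align*}
So the form is positive for small $\varepsilon$. Expanding the determinant, the ratio of its top power to $dV$ is at least
\begin{align*}
1+\tfrac12\varepsilon\beta(\beta+2)t^{-\beta/2-2}-C\varepsilon^2t^{-\beta-2}.
\end{align*}
Since $t\geq1$, this is at least $1$ for small $\varepsilon$.
\end{proof}

\begin{proposition}\label{proposition C0}
We have $|u_\delta|\leq C(1+r)^{-\beta}$ on $Y$.
\end{proposition}
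\begin{proof}
Let $R$ be so large that $\hat\omega=\omega_\infty$ on $\{r\geq R\}$.

\emph{The lower bound.} Consider the two functions
\begin{align*}
\psi_1=s^2+As-H(s)-3^{-\beta/2}\varepsilon R^2,\qquad\psi_2=-\varepsilon R^2G_R.
\end{align*}
By \eqref{A}, $\hat\omega+\ddb\psi_1=\sigma+A\,\ddb s+\omega_\infty>\omega_\infty$. With Lemma \ref{lemma barrier}, this shows that
\begin{align}\label{subsolution}
\hat\omega+\ddb\psi_j>0,\qquad(\hat\omega+\ddb\psi_j)^{2n}\geq dV,
\end{align}
on $Y\setminus E$ for $j=1$, and on $\{r\geq R\}$ for $j=2$. On $\{r\leq2R\}$ we have $\psi_1=-3^{-\beta/2}\varepsilon R^2+O(R)$, while $G_R$ equals $2^{-\beta/2}$ at $r=R$ and $5^{-\beta/2}$ at $r=2R$. So we can fix $R$ such that $\psi_1<0$ on $\{r\leq2R\}$, $\psi_1>\psi_2$ at $r=R$, and $\psi_1<\psi_2$ at $r=2R$. Then
\begin{align*}
\psi=\begin{cases}\psi_1&\text{if }r\leq R,\\ \max(\psi_1,\psi_2)&\text{if }R\leq r\leq2R,\\ \psi_2&\text{if }r\geq2R\end{cases}
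\end{align*}
is continuous, bounded and negative. At each point of $Y\setminus E$, it is touched from below by a function $\psi_j$ satisfying \eqref{subsolution}.

Apply Lemma \ref{lemma maximum} to $Q=\psi-u_\delta$, with $Q'=\psi_j-u_\delta$. At $z_\eta$ we get
\begin{align*}
\hat\omega+\ddb\psi_j\leq\omega_\delta+C\eta\,\hat\omega\leq(1+C_\delta\eta)\,\omega_\delta.
\end{align*}
Taking top powers gives $1\leq(1+C_\delta\eta)^{2n}e^{\delta u_\delta(z_\eta)}$, so $\liminf_{\eta\to0}u_\delta(z_\eta)\geq0$. As $\psi<0$, it follows that $\sup Q\leq0$. Thus $u_\delta\geq\psi\geq-C(1+r)^{-\beta}$.

\emph{The upper bound.} Write $\Box=\tr_{\hat\omega}\ddb$. Applying $\log\lambda\leq\lambda-1$ to the eigenvalues of $\omega_\delta$ with respect to $\hat\omega$, we get from \eqref{MA}
\begin{align*}
\Box u_\delta\geq f+\delta u_\delta.
\end{align*}
Choose $w_0\in C_c^\infty(Y)$ with $\Box w_0=f$ on $\{r\leq2R\}$, by solving a Dirichlet problem on a larger domain and cutting off. Let $\chi$ be a smooth concave function with $\chi(t)=t$ for $t\leq5^{-\beta/2}$ and $\chi$ constant for $t\geq2^{-\beta/2}$. By Lemma \ref{lemma barrier}, $\chi(G_R)$ is a smooth positive superharmonic function on $(Y,\hat\omega)$, strictly superharmonic on $\{r\geq2R\}$. So for a large constant $B$, the function $w=w_0+B\chi(G_R)$ satisfies $w\geq0$ and $\Box w\leq f$ on $Y$.

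Then $Q=u_\delta-w$ satisfies $\Box Q\geq\delta u_\delta\geq\delta Q$. Lemma \ref{lemma maximum} gives $\delta Q(z_\eta)\leq C\eta$, so $\sup Q\leq0$. Thus $u_\delta\leq w\leq C(1+r)^{-\beta}$.
\end{proof}

\subsection{Passing to the limit}
What remains is standard.

\begin{proof}[Proof of Theorem \ref{theorem 2}]
By \eqref{MA}, $\Ric(\omega_\delta)=\delta(\hat\omega-\omega_\delta)\geq-\omega_\delta$. Put $\Lambda=\tr_{\omega_\delta}\hat\omega$. The Chern-Lu inequality \cite{Lu} gives
\begin{align*}
\tr_{\omega_\delta}\ddb\log\Lambda\geq-1-b\Lambda,
\end{align*}
where $b\geq0$ depends only on a bound for the curvature of $\hat\omega$. Since $\tr_{\omega_\delta}\ddb u_\delta=2n-\Lambda$, the bounded function $Q=\log\Lambda-(b+1)u_\delta$ satisfies $\tr_{\omega_\delta}\ddb Q\geq\Lambda-C$. By Lemma \ref{lemma maximum}, $\Lambda-C\leq C\eta\Lambda$ at $z_\eta$. Letting $\eta\to0$ and using Proposition \ref{proposition C0}, we get $\sup Q\leq C$, hence $\Lambda\leq C$. Together with \eqref{MA}, this yields
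\begin{align*}
C^{-1}\hat\omega\leq\omega_\delta\leq C\hat\omega.
\end{align*}

In the charts of Proposition \ref{proposition CY}, the functions $u_\delta$ and their Laplacians are now uniformly bounded, so the $u_\delta$ are uniformly bounded in $C^1$. The complex Evans-Krylov estimate \cite{TWWY}, which needs only these bounds and a H\"older bound on $f+\delta u_\delta$, gives a uniform interior $C^{2,\alpha}$-bound. Schauder estimates then give uniform bounds in every $C^k$. So along a sequence $\delta\to0$, the $u_\delta$ converge in $C^\infty_{\mathrm{loc}}$ to a function $u$ with bounded derivatives of all orders, and $|u|\leq C(1+r)^{-\beta}$. The form $\omega=\hat\omega+\ddb u$ is uniformly equivalent to $\hat\omega$ and satisfies $\omega^{2n}=dV$. It is a complete Calabi-Yau metric in the class of $\omega_Y$.

Outside a compact set, $\hat\omega=\omega_\infty$ and
\begin{align*}
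\ddb u\wedge\sum_{j=0}^{2n-1}\omega^j\wedge\omega_\infty^{2n-1-j}=\omega^{2n}-\omega_\infty^{2n}=0.
\end{align*}
In the charts, this is a uniformly elliptic linear equation for $u$, with coefficients bounded in every $C^k$. Schauder estimates give $|\nabla^ku|\leq C_k(1+r)^{-\beta}$ for all $k$. By \eqref{distance}, $1+r$ is comparable to $1+\rho_\omega$, so \eqref{decay} holds.

By \eqref{decay} and Theorem \ref{theorem 1}, the curvature of $\omega$ is $O(1/\rho_\omega)$ and its volume growth is of order $4n-1$. On a ball of radius $R$, the distances of $\omega$ and of $(\bar M/\Gamma,g_a)$ differ by $o(R)$, so the two spaces have the same asymptotic cone. By Lemma \ref{lemma Gamma}, $\Gamma$ normalizes the circle and acts isometrically on $C_0\times\R^3$, and the maps $F_R$ in the proof of Proposition \ref{proposition cone} are $\Gamma$-equivariant. Hence this cone is $(M_0\times\R^3)/\Gamma$.
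\end{proof}

\end{document}
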